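\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\nbWIS}{\#WIS}
\newcommand{\sm}{\setminus}
\newcommand{\cU}{\mathcal{U}}

\title{Counting independent sets in weakly chordal graphs\\ and in tame classes without long holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that weighted independent sets can be counted exactly in polynomial time in every hereditary class of graphs with polynomially many minimal separators and holes of bounded length. This extends the theorem of Heinrich and M\"uller on strongly orderable graphs, and answers their question about weakly chordal graphs. For a weakly chordal graph with $n$ vertices and $m$ edges, we also construct a subtraction-free arithmetic circuit of size $O(n+m)$ for the independence polynomial.
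\end{abstract}

\section{Introduction}

Counting independent sets can be hard even when finding a largest one is easy: the problem is \textsf{\#P}-complete for bipartite graphs~\cite{PB83}. One may therefore ask which of the structural reasons for the tractability of optimisation also make counting tractable. In this paper we study one of the most general such reasons, a small number of minimal separators. The quantity to be computed, for a graph $G$ with vertex weights $w$, is
\[ \nbWIS(G,w)=\sum_{I \text{ independent}}\ \prod_{v\in I}w(v)\;. \]

\paragraph{Existing work.}
Polynomial-time counting algorithms are known for chordal graphs~\cite{OUU08} and for cocomparability graphs~\cite{DM19}, among other classes. The closest result to ours is due to Heinrich and M\"uller~\cite{HM21}. They treat strongly orderable graphs, a subclass of the weakly chordal graphs, by deleting vertices one at a time and adjusting the remaining weights. A related elimination procedure was used earlier for $\beta$-acyclic formulas~\cite{BCM15}. The case of weakly chordal graphs is left open in~\cite{HM21}, and we know of no later solution.

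Much more is known about finding an independent set of maximum weight. A class of graphs is \emph{tame} if its members have polynomially many minimal separators. The potential maximal cliques of Bouchitt\'e and Todinca~\cite{BT01,BT02} lead to a polynomial-time algorithm on every tame class~\cite{FV10}. Tame classes include the weakly chordal graphs~\cite{BT01}, and more generally the graphs with no $k$-prism and no hole of length at least~$5$~\cite{CPPT20}. The underlying dynamic program does not count, because it reaches one independent set in many ways, and the number of ways depends on the set. For graphs whose holes have bounded length there is also a branching algorithm~\cite{GLPPR21}, but its running time is quasi-polynomial.

\paragraph{Our results.}
We show that the multiple counting can be cancelled efficiently when there are no long holes.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a hereditary tame class of graphs whose holes have bounded length. Then $\nbWIS(G,w)$ can be computed in polynomial time for $G\in\mathcal G$ and arbitrary rational weights $w$.
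\end{theorem}

Taking all weights equal and interpolating gives the number of independent sets of each size. The theorem does not require perfection, an elimination ordering, or any restriction on antiholes.

\begin{corollary}\label{cor:classes}
$\nbWIS(G,w)$ can be computed in polynomial time for weakly chordal graphs. More generally, for each fixed $k$, this holds for graphs with no $k$-prism and no hole of length at least $5$, with exponent $O(k^2)$. It also holds for $P_6$-free graphs of bounded clique number.
\end{corollary}

For weakly chordal graphs we give a second, independent algorithm. Like that of~\cite{HM21}, it produces a circuit without subtraction, and the size of the circuit is linear.

\begin{theorem}\label{thm:weak}
Given a weakly chordal graph $G$ with $n$ vertices and $m$ edges, one can construct in polynomial time a positive circuit of size $O(n+m)$ computing $w\mapsto\nbWIS(G,w)$.
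\end{theorem}

The strongest natural statement in this direction would be Theorem~\ref{thm:main} without the bound on holes. We do not prove this. Section~\ref{sec:conclusion} explains the obstacle.

\paragraph{Overview.}
Section~\ref{sec:defs} contains the definitions and the results that we quote. Section~\ref{sec:tech} outlines the method and proves the technical lemmas. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

\section{Problem definition and notations}\label{sec:defs}

\subsection{Graphs and graph classes}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. The set $X$ is \textbf{connected} if it is non-empty and $G[X]$ is connected. The \textbf{components} of $X$ are its maximal connected subsets. Two sets \textbf{touch} if they intersect or an edge joins them. Two disjoint sets are \textbf{complete} to each other if all edges between them are present.

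A \textbf{hole} is an induced cycle of length at least $4$, and an \textbf{antihole} is the complement of a hole. A graph is \textbf{weakly chordal} if it has no hole and no antihole on $5$ or more vertices. The \textbf{$k$-prism} consists of two cliques of size $k$ joined by a perfect matching. A class is \textbf{hereditary} if it is closed under taking induced subgraphs.

A component $B$ of $V\sm S$ is \textbf{full} for $S$ if $N(B)=S$. A \textbf{minimal separator} is a set with at least two full components, and $s(G)$ denotes the number of minimal separators. We take the following characterisation from~\cite{BT01} as a definition.

\begin{definition}
A set $\Omega\subseteq V$ is a \textbf{potential maximal clique} if it has no full component, and any two non-adjacent vertices of $\Omega$ both have a neighbour in some one component of $V\sm\Omega$.
\end{definition}

\begin{proposition}[\cite{BBC00,BT02}]\label{prop:list}
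All minimal separators and all potential maximal cliques of $G$ can be listed in time polynomial in $n+s(G)$.
\end{proposition}

\begin{definition}[\cite{ACD22,GJL22}]
A \textbf{$k$-creature} is a tuple $(A,B,X,Y)$ of disjoint vertex sets, with $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, such that:
\begin{itemize}
\item $A$ and $B$ are connected, $A$ does not touch $B\cup Y$, and $B$ does not touch $A\cup X$;
\item each $x_i$ has a neighbour in $A$, and each $y_i$ has a neighbour in $B$;
\item $x_iy_j$ is an edge if and only if $i=j$.
\end{itemize}
\end{definition}

The graph induced by a $k$-creature has at least $2^k$ minimal separators, since any choice of one end of each edge $x_iy_i$ is a minimal separator.

\subsection{Complexes and circuits}

A \textbf{complex} $\Delta$ on a finite set $C$ is a non-empty family of subsets of $C$ that is closed under taking subsets. Its members are \textbf{faces}, and the maximal ones are \textbf{facets}. The other subsets of $C$ are \textbf{non-faces}. As in~\cite{HM21}, a \textbf{positive circuit} is an arithmetic circuit that uses only positive constants and the binary operations $+$, $\times$ and $/$.

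\subsection{Problem definition}

The input is a graph $G$ and a function $w:V\to\mathbb Q$ written in binary. All running times include a factor polynomial in the length of $w$, which we do not display. For $X\subseteq V$ we write $Z(X)=\nbWIS(G[X],w|_X)$. Thus $Z(X)$ is the product of $Z(K)$ over the components $K$ of $X$, and $Z(\varnothing)=1$.

\section{Outline and technical results}\label{sec:tech}

We compute $Z(C)$ for polynomially many connected sets $C$, in order of increasing size. For each $C$ we construct a complex that contains all independent subsets of $C$. Its facets come from potential maximal cliques, so there are few of them. Inclusion--exclusion over the facets expresses $Z(C)$ in terms of the values of $Z$ on their intersections.

There are two difficulties. First, the components of these intersections must be sets that have already been treated. We arrange this by using the vertex numbering to discard one full component of each minimal separator. Second, there may be exponentially many intersections. Our first lemma shows that few of them contribute if the minimal non-faces are small. The coefficients in it are the usual ones of M\"obius inversion~\cite{Rot64}; what we need is the bound on their support.

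\begin{lemma}\label{lem:sparse}
Let $\ell\ge1$, and let $\Delta$ be a complex on $C$ whose minimal non-faces have size at most $\ell$. Let $\cU$ be the family of intersections of at least one and at most $\ell$ facets. There are integers $\mu(U)$, for $U\in\cU$, such that $|\mu(U)|\le 2^{|C|}$ and
\begin{equation}\label{eq:one}
\sum_{U\in\cU,\ U\supseteq X}\mu(U)=1\qquad\text{for every face } X.
\end{equation}
Given the $p$ facets of $\Delta$, these integers can be computed in time polynomial in $|C|$, $\ell$ and $p^\ell$.
\end{lemma}

\begin{proof}
For $U\subseteq C$ define
\[ \mu_\Delta(U)=\sum_{F\in\Delta,\ F\supseteq U}(-1)^{|F\sm U|}\;. \]
If $X$ is a face, then
\[ \sum_{U\supseteq X}\mu_\Delta(U)=\sum_{F\in\Delta,\ F\supseteq X}\ \sum_{X\subseteq U\subseteq F}(-1)^{|F\sm U|}=1\;, \]
because the inner sum vanishes unless $F=X$. To obtain~\eqref{eq:one} with $\mu=\mu_\Delta$, it remains to show that $\mu_\Delta(U)\neq0$ implies $U\in\cU$. We use induction on $\ell$.

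If $\ell=1$, then $\Delta$ consists of all subsets of a single facet, and $\mu_\Delta$ vanishes except on that facet.

Let $\ell\ge2$ and $\mu_\Delta(U)\ne0$. Then $U$ is a face, so it lies in a facet $Q$. For each face $\sigma\subseteq C\sm Q$, consider the complex $\Delta_\sigma=\{Y\subseteq Q: Y\cup\sigma\in\Delta\}$ on $Q$. Grouping the faces $F$ according to $F\sm Q$ gives
\[ \mu_\Delta(U)=\sum_\sigma(-1)^{|\sigma|}\mu_{\Delta_\sigma}(U)\;. \]
Hence $\mu_{\Delta_\sigma}(U)\ne0$ for some $\sigma$. We make two observations about this complex.
\begin{itemize}
\item Let $Y$ be a minimal non-face of $\Delta_\sigma$. Then $Y\cup\sigma$ contains a minimal non-face $K$ of $\Delta$, and $Y=K\cap Q$ by minimality. Since $Q$ is a face, $K\not\subseteq Q$. So $|Y|\le\ell-1$.
\item Let $Y$ be a facet of $\Delta_\sigma$, and let $Q'$ be a facet of $\Delta$ containing $Y\cup\sigma$. Then $Q\cap Q'\in\Delta_\sigma$, so $Y=Q\cap Q'$.
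\end{itemize}
By induction, $U$ is an intersection of at most $\ell-1$ sets of the form $Q\cap Q'$. Thus $U\in\cU$.

Finally, every $U\in\cU$ is a face, so~\eqref{eq:one} gives $\mu(U)=1-\sum_{U'\in\cU,\,U'\supsetneq U}\mu(U')$. This determines the coefficients in order of decreasing $|U|$.
\end{proof}

For the complex of independent sets we can take $\ell=2$. Since maximal independent sets can be listed with polynomial delay~\cite{TIAS77}, the lemma already shows that $\nbWIS(G,w)$ can be computed in time polynomial in $n$ and the number of maximal independent sets. In our classes that number may be exponential, so we shall use larger complexes.

The next two lemmas serve to bound the sizes of connected sets. Call a vertex $v$ of a connected set $K$ \textbf{removable} if $K\sm\{v\}$ is connected. Our use of removable vertices and private neighbours follows arguments in~\cite{CPPT20,GJL22}.

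\begin{lemma}\label{lem:tree}
Let $K$ be connected with $|K|\ge2$, and suppose that any two removable vertices are at distance at most $d$ in $G[K]$. Then $G[K]$ has a rooted spanning tree whose leaves are removable and whose number $r$ of leaves satisfies $|K|\le1+rd$. Here the root is not counted as a leaf.
\end{lemma}

\begin{proof}
Take a breadth-first search tree rooted at a removable vertex. Its leaves are removable, so its depth is at most $d$. Every vertex lies on a path from the root to a leaf.
\end{proof}

\begin{lemma}\label{lem:creature}
For every class $\mathcal G$ as in Theorem~\ref{thm:main}, there is a $k$ such that no graph in $\mathcal G$ contains a $k$-creature.
\end{lemma}

\begin{proof}
Choose $t\ge5$ such that no graph in $\mathcal G$ has a hole of length at least $t$. Suppose that $G\in\mathcal G$ contains a $k$-creature $(A,B,X,Y)$, and take $A$ and $B$ inclusion-minimal.

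Assume that $|A|\ge2$. By minimality, each removable $a\in A$ is the only neighbour in $A$ of some vertex of $X$. So there are at most $k$ removable vertices. Let $a,a'$ be two of them, at distance $d$ in $G[A]$, and let $x_i,x_j$ be the corresponding vertices of $X$. Take a shortest $a$--$a'$ path in $G[A]$, and a shortest $x_i$--$x_j$ path whose interior, possibly empty, lies in $B\cup\{y_i,y_j\}$. Together they induce a hole of length at least $d+3$. Thus $d\le t-4$, and Lemma~\ref{lem:tree} gives $|A|\le1+k(t-4)$.

The same bound holds for $B$. Hence $\mathcal G$ contains a graph with at most $2kt$ vertices and at least $2^k$ minimal separators. For large $k$ this contradicts tameness.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Lemma~\ref{lem:creature}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:quant}
Let $k\ge1$ and $t\ge5$. If $G$ has no $k$-creature and no hole of length at least $t$, then $\nbWIS(G,w)$ can be computed in time $(n+s(G))^{O(kt)}$.
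\end{theorem}

We treat the components of $G$ separately, so assume that $G$ is connected. Number the vertices arbitrarily, so that $V=\{1,\dots,n\}$.

\begin{definition}
A connected set $B$ is a \textbf{block} if there is a connected set $A$ that does not touch $B$ and satisfies $N(B)\subseteq N(A)$ and $\min A<\min B$. We call $A$ a \textbf{guard} of $B$.
\end{definition}

Equivalently, $B$ is a component of $V\sm N[A]$ for a connected set $A$ with $\min A<\min B$. The component of $V\sm N(B)$ that contains $A$ is full for $N(B)$. So the blocks are exactly the full components of minimal separators, except that for each separator we omit the full component with the smallest minimum. There are at most $n\cdot s(G)$ blocks, and we can list them by Proposition~\ref{prop:list}.

\begin{lemma}\label{lem:intersect}
Let $B,B'$ be intersecting blocks with guards $A,A'$. If $A$ and $A'$ do not touch, then one of $B,B'$ contains the other. In any case, every component of $B\cap B'$ is a block.
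\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ do not touch, and that $\min A<\min A'$. Then $A$ lies in a component of $V\sm N[A']$. This component is not $B'$, because $\min A<\min B'$. Hence $A$ does not touch $B'$. So $B'$ is a connected subset of $V\sm N[A]$ that meets $B$, and $B'\subseteq B$.

If $A$ and $A'$ touch, then $A\cup A'$ is connected. Each component $K$ of $B\cap B'$ is a component of $V\sm N[A\cup A']$, and $\min(A\cup A')<\min K$. So $K$ is a block.
\end{proof}

Now fix a set $C$ with $|C|\ge2$ that is either a block or $V$. A connected set $K\subseteq C$ is \textbf{light} if it lies in a block $B\subsetneq C$, and \textbf{heavy} otherwise.

\begin{lemma}\label{lem:heavy}
Let $K,K'\subseteq C$ be connected.
\begin{enumerate}
\item[(a)] If $K$ is light, there is a block $B$ with $K\subseteq B\subsetneq C$ and $N(B)\subseteq N(K)$.
\item[(b)] If $K$ is heavy, then $N(C)\subseteq N(K)$.
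\item[(c)] If $K$ and $K'$ are heavy, then they touch.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B'\subsetneq C$ be a block containing $K$, with guard $A'$. Let $A$ be the component of $V\sm N[K]$ containing $A'$, and let $B$ be the component of $V\sm N[A]$ containing $K$. Since $A\supseteq A'$, we have $B\subseteq B'$ and $\min A<\min B$. So $B$ is a block, and $N(B)\subseteq N(A)\subseteq N(K)$.

(b) Suppose that $x\in N(C)\sm N(K)$. Then $C\ne V$, so $C$ has a guard $D$. The set $D\cup\{x\}$ is connected and does not touch $K$. The component of $V\sm N[D\cup\{x\}]$ containing $K$ lies in $C$, and is therefore a block. It omits the neighbours of $x$ in $C$, so $K$ is light.

(c) Suppose that they do not touch. Let $A$ be the component of $V\sm N[K']$ containing $K$, and let $B$ be the component of $V\sm N[A]$ containing $K'$. Then
\[ N(B)\subseteq N(A)\subseteq N(K')\subseteq N[B]\;. \]
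Since $A$ and $B$ do not touch, this gives $N(A)=N(B)$. So one of $A,B$ is a block, with the other as its guard. By (b), $N(C)$ is contained in both $N[K']$ and $N[A]$. Thus $A$ and $B$ avoid $N(C)$, and both lie in $C$. They are disjoint, so both are proper subsets of $C$. Hence $K$ or $K'$ is light, a contradiction.
\end{proof}

We can now define the complex. Let
\[ \Delta_C=\{X\subseteq C:\text{ each component of $X$ is light or is a single vertex}\}\;. \]
This family is closed under taking subsets, and it contains every independent subset of $C$. It does not contain $C$. We describe its facets first, and then its minimal non-faces.

\begin{lemma}\label{lem:facets}
Let $Q$ be a facet of $\Delta_C$. Each component of $Q$ is a single vertex or a block. Moreover, either $Q=C\sm N(u)$ for some $u\in C$, or $Q=C\sm\Omega$ for some potential maximal clique $\Omega$ of $G$.
\end{lemma}

\begin{proof}
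Let $K$ be a light component of $Q$, and take $B$ as in Lemma~\ref{lem:heavy}(a). Since $N(B)\subseteq N(K)$ is disjoint from $Q$, the components of $Q\cup B$ are $B$ and the components of $Q$ outside $B$. So $Q\cup B$ is a face, and maximality gives $K=B$. Thus every light component of $Q$ is a block, which proves the first assertion.

Suppose that $Q$ has a heavy component, necessarily a single vertex $u$. By Lemma~\ref{lem:heavy}(c), every component of $C\sm N[u]$ is light. So $C\sm N(u)$ is a face containing $Q$, and hence equals $Q$.

Otherwise all components of $Q$ are light, and so they are blocks. We show that $\Omega=(C\sm Q)\cup N(C)$ is a potential maximal clique. The components of $V\sm\Omega$ are those of $Q$ and those of $V\sm N[C]$. For $v\in C\sm Q$, let $K_v$ consist of $v$ and the components of $Q$ adjacent to $v$. Since $Q\cup\{v\}$ is a non-face, $K_v$ is heavy. Consider two non-adjacent vertices $u,v\in\Omega$.
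\begin{itemize}
\item If $u,v\in C\sm Q$, then $K_u$ and $K_v$ touch by Lemma~\ref{lem:heavy}(c). So some component of $Q$ is adjacent to both $u$ and $v$.
\item If $u\in N(C)$ and $v\in C\sm Q$, then $u\in N(K_v)$ by Lemma~\ref{lem:heavy}(b). Again some component of $Q$ is adjacent to both.
\item If $u,v\in N(C)$, then both are adjacent to the component of $V\sm N[C]$ that contains a guard of $C$.
\end{itemize}
It remains to exclude full components. No component of $V\sm N[C]$ is full for $\Omega$, because $C\sm Q$ is non-empty. Suppose that some component of $Q$ is full, and choose such a component $B$ with $\min B$ smallest. A guard of $B$ avoids $N(B)=\Omega$ and is adjacent to every vertex of $\Omega$. It therefore lies in another full component, whose minimum is smaller. This is a contradiction.
\end{proof}

Only the following lemma uses the hypotheses on creatures and holes.

\begin{lemma}\label{lem:nonfaces}
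Every minimal non-face of $\Delta_C$ has at most $\ell=1+k(t-4)$ vertices.
\end{lemma}

\begin{proof}
A minimal non-face $K$ is connected and heavy. Since $\ell\ge2$, we may assume that $|K|\ge3$.

Let $v\in K$ be removable. Then $K\sm\{v\}$ is a connected face with at least two vertices, so it lies in a block $B_v\subsetneq C$. Let $A_v$ be a guard of $B_v$. As $K$ is heavy, $v\notin B_v$, and hence $v\in N(B_v)\subseteq N(A_v)$. Consequently,
\begin{equation}\label{eq:private}
A_v\cap K=\varnothing\quad\text{and}\quad N(A_v)\cap K=\{v\}\;.
\end{equation}
Let $u,v$ be distinct removable vertices. The blocks $B_u$ and $B_v$ intersect, since $|K|\ge3$. Neither contains the other, since $v\in B_u\sm B_v$ and $u\in B_v\sm B_u$. By Lemma~\ref{lem:intersect}, $A_u\cup A_v$ is connected.

We claim that the distance $d$ between $u$ and $v$ in $G[K]$ is at most $t-4$. This is clear if $d=1$. Otherwise take a shortest $u$--$v$ path with interior in $A_u\cup A_v$. By~\eqref{eq:private} it has at least three edges, and its interior does not touch $K\sm\{u,v\}$. Together with a shortest $u$--$v$ path in $G[K]$, it forms a hole of length at least $d+3$. The claim follows.

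Take the spanning tree given by Lemma~\ref{lem:tree}, with leaves $v_1,\dots,v_r$, so that $|K|\le1+r(t-4)$. It suffices to show that $r\le k$. Suppose that $r>k$, and write $A_i=A_{v_i}$.

For $i\le k$, let $P_i$ be a shortest path in $G[A_i\cup A_r]$ from a neighbour $y_i$ of $v_i$ to $A_r$. By~\eqref{eq:private}, $y_i\notin A_r$, and no vertex of $P_i$ has a neighbour in $K\sm\{v_i,v_r\}$. By the choice of $P_i$, its only vertex adjacent to $v_i$ is $y_i$. Put
\[ D=A_r\cup\bigcup_{i\le k}\bigl(V(P_i)\sm\{y_i\}\bigr)\;. \]
The set $D$ is connected and does not touch $K\sm\{v_r\}$. Each $y_i$ has a neighbour in $D$, and its only neighbour in $K\sm\{v_r\}$ is $v_i$. In particular, the $y_i$ are distinct and lie outside $D$. Finally, $K_0=K\sm\{v_1,\dots,v_r\}$ is connected and contains the parent of every leaf. Thus
\[ \bigl(K_0,\ D,\ \{v_1,\dots,v_k\},\ \{y_1,\dots,y_k\}\bigr) \]
is a $k$-creature, a contradiction.
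\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
List the blocks and the potential maximal cliques. We compute $Z(C)$ for all single vertices, all blocks and $V$, in order of increasing size. For a single vertex, $Z(\{v\})=1+w(v)$.

Let $|C|\ge2$. With the list of blocks we can test whether a set is a face of $\Delta_C$, and hence whether it is a facet. By Lemma~\ref{lem:facets} and Proposition~\ref{prop:list}, we can therefore list all facets in time polynomial in $n+s(G)$. By Lemma~\ref{lem:nonfaces}, we may apply Lemma~\ref{lem:sparse} with $\ell\le kt$. We obtain $\cU$ and $\mu$ in time $(n+s(G))^{O(kt)}$.

Every independent set $I\subseteq C$ is a face. Multiply~\eqref{eq:one} for $X=I$ by $\prod_{v\in I}w(v)$, and sum over $I$. This gives
\begin{equation}\label{eq:rec}
Z(C)=\sum_{U\in\cU}\mu(U)\,Z(U)=\sum_{U\in\cU}\mu(U)\prod_{K\text{ component of }U}Z(K)\;.
\end{equation}
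A component of the intersection of two sets is a component of the intersection of one component from each. So Lemma~\ref{lem:facets} and repeated use of Lemma~\ref{lem:intersect} show that every $K$ in~\eqref{eq:rec} is a single vertex or a block. Also $K\subsetneq C$, since $C$ is not a face. Thus all values on the right are already known.

It remains to bound the size of the numbers. Let $q$ be the product of the denominators of the weights. For every $X\subseteq V$, the number $qZ(X)$ is an integer whose length is polynomial in the input. The partial products in~\eqref{eq:rec} are values of $Z$, and $|\mu(U)|\le2^n$. So the arithmetic is exact and takes polynomial time per operation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Let $k\ge2$, and let $G$ have no $k$-prism and no hole of length at least $5$. Then $s(G)\le n^{k+2}$ by a theorem of Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e~\cite{CPPT20}. Suppose that $G$ contains a $k$-creature. If $x_i$ and $x_j$ were non-adjacent, then shortest paths between them through $A$ and through $B\cup\{y_i,y_j\}$ would form a hole of length at least $5$. So $X$ is a clique, and likewise $Y$. Hence $X\cup Y$ induces a $k$-prism, a contradiction. Theorem~\ref{thm:quant} now gives time $n^{O(k^2)}$.

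Weakly chordal graphs are covered by the case $k=3$, as the $3$-prism is the complement of $C_6$. Finally, $P_6$-free graphs have no hole of length at least $7$, and those of bounded clique number form a tame class~\cite{PR23}. So Theorem~\ref{thm:main} applies to them.
\end{proof}

\section{Weakly chordal graphs}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. We keep the idea, from~\cite{HM21}, of simplifying the graph while changing the weights, but each step removes an edge instead of a vertex. The edges we remove are those used by Spinrad and Sritharan~\cite{SS95} for weighted optimisation.

A \textbf{two-pair} is a pair of non-adjacent vertices that lie in different components once their common neighbours are deleted. A \textbf{co-pair} of $G$ is an edge whose ends form a two-pair in the complement of $G$. We quote the following two facts in complemented form.

\begin{proposition}[\cite{HHM89,SS95}]\label{prop:copair}
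Every weakly chordal graph with at least one edge has a co-pair. Deleting a co-pair edge from a weakly chordal graph leaves a weakly chordal graph.
\end{proposition}

Suppose that $N(v)$ is partitioned into possibly empty sets $N_1,N_2$ that are complete to each other. To \textbf{split} $v$ is to replace it by two non-adjacent vertices $v_1,v_2$ with neighbourhoods $N_1,N_2$.

\begin{lemma}\label{lem:split}
Splitting a vertex of a weakly chordal graph gives a weakly chordal graph.
\end{lemma}

\begin{proof}
Suppose that the new graph has a hole or antihole $H$ on at least five vertices. We may assume that $H$ contains $v_1$. In $H$, the neighbourhood of a vertex is never contained in that of another vertex non-adjacent to it. Every vertex of $N_2$ is non-adjacent to $v_1$ and complete to $N_1$, so $H$ avoids $N_2$. It then also avoids $v_2$, which would be isolated in $H$. Replacing $v_1$ by $v$ gives an induced copy of $H$ in the original graph, a contradiction.
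\end{proof}

Let $xy$ be a co-pair, and put $X=N(x)\sm\{y\}$ and $Y=N(y)\sm\{x\}$. In the complement of $G[X\cup Y\cup\{x,y\}]$, the vertices $x$ and $y$ lie in different components, and their neighbourhoods are $Y\sm X$ and $X\sm Y$ respectively. Let $R\cup\{y\}$ be the component of $y$, with $y\notin R$, and let $T=(X\cup Y)\sm R$. Then $R\subseteq X$ and $T\subseteq Y$, and $R$ is complete to $T$ in $G$.

Write $a=w(x)$ and $b=w(y)$. Form $(G',w')$ by deleting the edge $xy$ and then splitting $x$ and $y$ as follows. All other weights are unchanged.
\[
\begin{array}{c|cccc}
\text{new vertex}&x_1&x_2&y_1&y_2\\\hline
\text{neighbourhood}&R&T\cap X&T&R\cap Y\\
\text{weight}&a/(1+b)&a&b/(1+a)&b
\end{array}
\]

\begin{lemma}\label{lem:weights}
We have $\nbWIS(G',w')=(1+a+b)\cdot\nbWIS(G,w)$.
\end{lemma}

\begin{proof}
Fix an independent set $J\subseteq V\sm\{x,y\}$. Let $f$ be the total weight of the subsets of $\{x,y\}$ that extend $J$ to an independent set of $G$. Define $f'$ in the same way for $\{x_1,x_2,y_1,y_2\}$ and $G'$. It suffices to show that $f'=cf$, where $c=1+a+b$.

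Since $R$ is complete to $T$, the set $J$ misses one of them. By symmetry assume that it misses $T$. Then $x_2$ and $y_1$ are both available, and they contribute $(1+a)\bigl(1+b/(1+a)\bigr)=c$ to $f'$. There are three cases.
\begin{itemize}
\item If $J$ misses $R$, then $f=c$. Both $x_1$ and $y_2$ are available, so $f'=c\bigl(1+a/(1+b)\bigr)(1+b)=c^2$.
\item If $J$ meets $R$ but not $R\cap Y$, then $f=1+b$. Of $x_1$ and $y_2$, only $y_2$ is available, so $f'=c(1+b)$.
\item If $J$ meets $R\cap Y$, then $f=1$. Neither $x_1$ nor $y_2$ is available, so $f'=c$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
While the graph has an edge, find a co-pair by testing all edges, and pass from $(G,w)$ to $(G',w')$. By Proposition~\ref{prop:copair} and Lemma~\ref{lem:split}, the graph remains weakly chordal. Splitting preserves the number of edges, so each step removes exactly one edge and adds two vertices.

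After $m$ steps we reach an edgeless graph on $n+2m$ vertices. Its value is the product of $1+w(v)$ over its vertices. By Lemma~\ref{lem:weights}, dividing this by the $m$ factors $1+a+b$ gives $\nbWIS(G,w)$. Each step uses a constant number of additions and divisions, so we obtain a positive circuit of size $O(n+m)$.
\end{proof}

The circuit also counts the independent sets of every size exactly. Give each vertex weight $z$, and evaluate in the ring $(\mathbb Z/2^{n+1}\mathbb Z)[z]/(z^{n+1})$. All weights remain multiples of $z$, so every divisor has constant term $1$ and is invertible. The required numbers are at most $2^n$, so they can be read from the result, which takes $O(n+m)$ ring operations to compute.

\section{Conclusion}\label{sec:conclusion}

Exact counting is polynomial for weakly chordal graphs, and for every hereditary tame class with holes of bounded length. We have not been able to remove either tameness or the bound on holes.

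The first open question is whether $\nbWIS(G,w)$ can be computed in time polynomial in $n+s(G)$ for all graphs. Lemmas~\ref{lem:intersect}, \ref{lem:heavy} and~\ref{lem:facets} hold in that generality, and so does the recurrence~\eqref{eq:rec} if $\cU$ contains all intersections of facets. However, a long hole can create a large minimal non-face, and the sum may then have exponentially many non-zero terms. For two-terminal reliability, Provan and Ball~\cite{PB84} handle a similar sum by conditioning on the first failed cut. We do not know how to combine that idea with Lemma~\ref{lem:sparse}.

The second question is whether counting is polynomial for all graphs with no hole of length at least $5$, as optimisation is~\cite{ACPRS21}. These graphs may contain large prisms, so they can have exponentially many blocks.

\end{document}
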